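\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\title{The Number of Orthomorphism Polynomials\\ of a Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{orthomorphism} of $\F_q$ is a permutation $f$ for which $f(x)-x$ is a
permutation too. Allsop and Wanless showed that the largest degree of an
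orthomorphism is $q-3$, apart from four small fields. For every large finite
field, and every $d$ with $Kq/\log\log q\le d\le q-3$, we decide whether there
is an orthomorphism of degree $d$ and give an asymptotic formula for the number
of them. Here $K$ is an absolute constant. In particular, the proportion of
orthomorphisms that have degree $q-3$ is $1-1/q$, up to an exponentially small
error. This proves a conjecture of Allsop and Wanless.

\medskip

\noindent Keywords: orthomorphism, complete mapping, permutation polynomial,
Gowers norm.
\end{abstract}

\section{Introduction}

Throughout, $q=p^r$ with $p$ prime. We identify a map $\F_q\to\F_q$ with the
unique polynomial of degree less than $q$ that induces it. The map $f$ is an
\emph{orthomorphism} if both $f$ and $x\mapsto f(x)-x$ are permutations.
Niederreiter and Robinson \cite{NR} and Wan \cite{Wan} proved that for $q>3$ no
orthomorphism has degree above $q-3$. Allsop and Wanless \cite{AW} settled when
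this degree occurs.

\begin{thm}\label{t:AW}
The field $\F_q$ has an orthomorphism of degree $q-3$ precisely when
$q\notin\{2,3,5,8\}$.
\end{thm}

They also conjectured that asymptotically almost all orthomorphisms have this
degree. Orthomorphisms of degree at most $7$ are studied in \cite{NR,SW,KB},
and \cite{SW} has counts by degree for $q\le17$. For permutations, Konyagin and
Pappalardi \cite{KP1,KP2} showed that almost all have degree $q-2$, and counted
those in which a small proportion of the coefficients vanish.

Let $N(q)$ be the number of orthomorphisms of $\F_q$, and $N(q,d)$ the number
that have degree exactly $d$. Eberhard, Manners and Mrazovi\'c \cite{EMM} (for
odd $q$) and Eberhard \cite{Eb} (in general) proved that
\begin{equation}\label{e:total}
N(q)=\big(e^{-1/2}+o(1)\big)\,q!^2/q^{q-1}.
\end{equation}

Our first aim is to find which other degrees occur. We call $d$
\emph{forbidden} if one of the following holds.
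\begin{itemize}
\item[(i)] $d$ divides $q-1$ or $q-2$.
\item[(ii)] $d=q-1-s$, where $s$ is a power of $p$ and $\sqrt q<s<q$.
\item[(iii)] $(st-s+1)d=q-1-s$, where $s\ge3$ is a power of $p$, and $t\ge2$ is
an integer prime to $p$.
\end{itemize}
Condition (i) is of the kind familiar from Hermite's criterion. The other two
are void in prime fields. For $q=2^r>16$, condition (ii) covers $d=3q/4-1$, and
(iii) covers $d=(q-5)/9$ when $r\equiv5\bmod6$.

\begin{thm}\label{t:exist}
There is an absolute constant $K$ with the following property. Suppose that
$q>K$ and $Kq/\log\log q\le d\le q-3$. Then $\F_q$ has an orthomorphism of
degree $d$ if and only if $d$ is not forbidden.
\end{thm}

We obtain this by counting. Put $h=\lfloor(q-1)/d\rfloor$. Let $\kappa$ be the
number of pairs $(s,t)$, with $s$ a power of $p$ and $t$ a positive integer
prime to $p$, such that
\[
1<s\le\sqrt q,\qquad st>h,\qquad (st-s+1)d+s<q-1,\qquad td+q/s<q-1,
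\]
where the pair $(\sqrt q,1)$ is counted with weight $1/2$. Let $\gamma=q$ if
$d=q/2$, let $\gamma=\sqrt q/(\sqrt q+1)$ if $d=q-1-\sqrt q$, and let
$\gamma=1$ otherwise. For prime $q$ we have $\kappa=0$ and $\gamma=1$. Our main
result is:

\begin{thm}\label{t:count}
Let $K,q,d$ be as in Theorem~\ref{t:exist}. If $d$ is not forbidden, then
\[
\frac{N(q,d)}{N(q)}=\gamma\Big(1-\frac1q\Big)q^{\,d+1-q+2h+\kappa}
\Big(1+O\big(\exp(-qK^{-q/d})\big)\Big).
\]
\end{thm}

The case $d=q-3$ gives a strong form of the conjecture of Allsop and Wanless.

\begin{thm}\label{t:conj}
The proportion of orthomorphisms of $\F_q$ that have degree $q-3$ is
$1-1/q+O(e^{-cq})$, where $c>0$ is an absolute constant.
\end{thm}

The proof compares a random polynomial of degree $d$ with a random map. It
shows that only power sums of $f(x)$ and $f(x)-x$ distinguish their chances of
being orthomorphisms. The tools are assembled in \S\ref{s:tools} and combined
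in \S\ref{s:main}. In \S\ref{s:end} we discuss the degrees that remain open.

\section{Orthomorphisms and polynomial phases}\label{s:tools}

Fix $q$ and $d$ as in Theorem~\ref{t:exist}, and put
\[
k=\lceil4q/d\rceil,\qquad D=\lfloor d/(4k)\rfloor .
\]
Then $D\ge q/k^2-1$ and $(k+1)D<d$. All implied constants are absolute, and $K$
is chosen after them. Thus $q$ is as large as we please, and every factor
$2^{O(k)}$ is at most $(\log q)^{1/20}$. We call a quantity \emph{small} if its
modulus is at most $\exp(-2^{-O(k)}q)$. We write $\Lambda$ for any factor
$\exp\big(O(q(\log q)^{-1/5})\big)$, and $\tau$ for any factor that is at most
$\exp\big(-q(\log q)^{1/3}+O(q\log\log q)\big)$. Note that $\tau$ is small, and
that $\Lambda$ times a small quantity is small.

Let $C_n$ be the space of polynomials of degree at most $n$. Let $\mu$ be the
uniform probability measure on polynomials of degree exactly $d$, and $\mu_*$
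that on $C_{q-1}$. Under either measure, any $d$ values of $f$ are independent
and uniform. All $L^j$ norms are taken with respect to uniform probability
measures.

Write $\ee(\theta)=e^{2\pi i\theta}$ and $\Delta_aP(y)=P(y+a)-P(y)$. A function
from $\F_q$ to an abelian group has \emph{additive degree} at most $k$ if it is
killed by every product of $k+1$ operators $\Delta_a$. If such a function is
nonzero at $y$, then it is nonzero at another vertex of each
$(k+1)$-dimensional cube based at $y$. So its support has size at least
$2^{-k-1}q$.

Let $\cP$ be the group of $P:\F_q\to\R/\Z$ of additive degree at most $k$ with
$P(0)=0$. Each $P\in\cP$ takes values in $p^{-m}\Z/\Z$, where
$m=1+\lfloor(k-1)/(p-1)\rfloor$; see \cite[\S1]{TZ}. It is determined by its
values at sums of at most $k$ elements of a basis, so
$|\cP|\le p^{k(r+1)^k}\le\Lambda$. A \emph{phase} is a member $(P,P')$ of
$\cG=\cP\times\cP$. To it we attach
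\[
Q(f)=\sum_{x\in\F_q}\big(P(f(x))+P'(f(x)-x)-P(x)-P'(x)\big),\qquad
\Theta(f)=\ee(Q(f)),
\]
and we use $\Theta$ as a name for the phase. Observe that $\Theta=1$ on the set
$\cO$ of orthomorphisms.

\subsection{Gowers norms}

For $z:\F_q\to\mathbb C$, the Gowers norm \cite{Go} is defined by
\[
\|z\|_{U^j}^{2^j}=\E_{y\in\F_q,\,a\in\F_q^j}\prod_{\eps\in\{0,1\}^j}
\mathcal C^{|\eps|}z(y+\eps\cdot a),
\]
where $\mathcal C$ is complex conjugation. We abbreviate $U^{k+1}$ to $U$. The
norm $\|z\|_U$ is unchanged when $z$ is multiplied by $\ee(P)$ with $P\in\cP$.
We have
\begin{equation}\label{e:shift}
\E_x\,\|y\mapsto z(y)z'(y-x)\|_{U^k}\le\|z\|_U\|z'\|_U .
\end{equation}
Indeed, write $\partial_az$ for the product over a $k$-dimensional cube. The
mean of the $2^k$-th power of the norm on the left is
$\E_a(\E_y\partial_az)(\E_y\partial_az')$, and Cauchy--Schwarz applies. We also
use Maclaurin's inequality: if $\alpha_x\ge0$ and $I$ is a uniformly random set
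of given size, then $\E\prod_{x\in I}\alpha_x\le(\E_x\alpha_x)^{|I|}$.

The next lemma is a version of the generalised von Neumann inequality. Bounds
of this form for Reed--Solomon codes appear in work of Nguyen \cite{Ng}.

\begin{lem}\label{l:gvn}
Let $I,I'\subset\F_q$ be disjoint, with $|I|+|I'|\le d/2$. Let
$g_x:\F_q\to\mathbb C$ satisfy $|g_x|\le1$ for $x\notin I\cup I'$. Then under
either $\mu$ or $\mu_*$,
\[
\Big|\E_f\prod_{x\in\F_q}g_x(f(x))\Big|\le
\prod_{x\in I}\|g_x\|_{U^k}\prod_{x\in I'}\|g_x\|_1 .
\]
\end{lem}

\begin{proof}
Split the remaining points into sets $B_1,\dots,B_k$ of size at most $d/2$.
Independently choose uniformly random $f_i\in C_{d-1}$ vanishing on
$I'\cup B_i$. The values of $f_i$ on $I$ are independent and uniform, and
$f+f_1+\dots+f_k$ has the same law as $f$. Make this substitution and fix $f$.
The factors indexed by $B_i$ do not depend on $f_i$, so one use of
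Cauchy--Schwarz for each $i$ removes them. This bounds the mean over the $f_i$
by $\prod_I\|g_x\|_{U^k}\prod_{I'}|g_x(f(x))|$. Now average over $f$.
\end{proof}

A qualitative form of our second lemma is due to Eisner and Tao \cite{ET}. To
track the dependence on $k$, we adapt the self-correction argument of
\cite{AKKLR}.

\begin{lem}\label{l:near}
If $|z|=1$ and $\|z\|_U\ge1-\delta$, then
$\|z-\alpha\,\ee(P)\|_1\le2^{O(k)}\sqrt\delta$ for some $P\in\cP$ and some
constant $\alpha$ of modulus $1$.
\end{lem}

\begin{proof}
Write $z=\ee(\theta)$. For $a\in\F_q^{k+1}$, let
$\partial\theta(y;a)=\sum_\eps(-1)^{|\eps|}\theta(y+\eps\cdot a)$. The mean
distance $\delta_1$ of $\partial\theta$ from $0$ in $\R/\Z$ is at most
$2^{O(k)}\sqrt\delta$. We may assume that $\delta\le2^{-Ck}$ for a large
constant $C$, since otherwise the claim is trivial.

Given $y$ and $a$, choose $a'$ and a matrix $(a''_{ij})$ uniformly at random.
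Put the point
$y+\eps\cdot a+\eps'\cdot a'+\sum_{i,j}\eps_i\eps'_ja''_{ij}$ in row $\eps'$
and column $\eps$ of an array. Row $0$ is the cube $(y;a)$, and every other row
is a uniformly random cube. Column $\eps$ is a cube based at $y+\eps\cdot a$
with uniformly random directions. Also
\begin{equation}\label{e:array}
\sum_{\eps'}(-1)^{|\eps'|}\partial\theta(\text{row }\eps')
=\sum_\eps(-1)^{|\eps|}\partial\theta(\text{column }\eps).
\end{equation}

First let $a$ be random as well. Then all columns but column $0$ are uniformly
random cubes, so $\partial\theta(y;a)$ and $\partial\theta(y;a')$ are at mean
distance at most $2^{O(k)}\delta_1$. Hence for each $y$ there is $u(y)$ at mean
distance at most $2^{O(k)}\delta_1$ from $\partial\theta(y;a)$.

Next fix $a$. Now \eqref{e:array} shows that $\partial(\theta-u)(y;a)$ has a
real lift $\rho(y;a)$ with $|\rho|\le2^{O(k)}\delta_1$, for all $y$ and $a$.
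These lifts satisfy \eqref{e:array} in $\R$, as both sides have modulus less
than $1/2$. Also $\rho$ has mean zero, because reflecting a cube changes its
sign. Taking expectations gives $\rho=\partial u_1$, where
$u_1(y)=\E_a\rho(y;a)$. Thus $\theta-u-u_1$ has additive degree at most $k$,
while $u+u_1$ is at mean distance at most $2^{O(k)}\delta_1$ from $0$.
\end{proof}

\subsection{From products to orthomorphisms}

Call a complex measure $\nu$ \emph{admissible} if
$\nu=\sum_{\Theta\in\cG}\Theta\,(\alpha_\Theta\mu+\beta_\Theta\mu_*)$ with
$\sum|\alpha_\Theta|\le1$ and $\sum|\beta_\Theta|\le1$. Put
\[
\Phi_\nu(z,z')=\int\prod_{x\in\F_q}z(f(x))\,z'(f(x)-x)\,d\nu(f).
\]
Then $\nu(\cO)$ is one coefficient of this polynomial in $2q$ variables. The
following result improves Cauchy's estimate for that coefficient by a factor of
about $e^{-2q}$, which is the density of $\cO$.

\begin{thm}\label{t:transfer}
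Suppose that $\nu$ is admissible, and that $\Phi_\nu(z,z')$ is small whenever
$|z|=|z'|=1$. Then $(q^q/q!)^2\,\nu(\cO)$ is small.
\end{thm}

We need two lemmas on symmetric functions. Let
$\ell=\lfloor q(\log q)^{-1/2}\rfloor$ and $\eta=\exp(-(\log q)^{9/10})$, so
that $\eta^\ell\le\tau$. Let $\ell\le m\le d/2$. For a symmetric function
$\phi$ on $\F_q^m$, write
$\langle\phi,v_1\otimes\dots\otimes v_m\rangle=\E_y\phi(y)\prod_iv_i(y_i)$ and
\[
[\phi]=\sup\big\{|\langle\phi,b^{\otimes\ell}\otimes v_1\otimes\dots\otimes
v_{m-\ell}\rangle|:\ \|b\|_U\le1,\ \|v_i\|_1\le1\big\}.
\]
In the expansion
\[
\langle\phi,(v+b)^{\otimes m}\rangle=\sum_{j=0}^m\binom mj
\langle\phi,b^{\otimes j}\otimes v^{\otimes(m-j)}\rangle,
\]
we call the sum over $j<\ell$ the \emph{head}, and the rest the \emph{tail}. If
$\|b\|_U\le\eta$ and $\|b\|_1\le2$, then
\begin{equation}\label{e:tail}
|\text{tail}|\le\tau\max(1,\|v\|_1)^m\,[\phi].
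\end{equation}

Let $\xi:\F_q\to\mathbb C$ have independent standard complex Gaussian values.
(Gaussian integrals were used to study bijections in \cite{EMM}.) Only cubes
with a repeated vertex contribute to $\E\|\xi\|_U^{2^{k+1}}$, so this mean is
at most $4^{k+1}(2^k)!/q$. Hence $\xi$ lies with probability at least $1/2$ in
the convex set
\[
B=\{b:\ \|b\|_2\le2,\ \|b\|_U\le\eta/(3\log q)\}.
\]

\begin{lem}\label{l:point}
Among the tuples $y\in\F_q^m$ with distinct entries, all but a proportion $1/q$
have the property that, for every symmetric $\phi$,
\[
|\phi(y)|\le\exp\big(O(\ell\log\log q+m^2/q)\big)\|\phi\|_1+\tau[\phi].
\]
\end{lem}

\begin{proof}
We begin with the dual Sudakov argument \cite[Ch.~3]{LT}. Let $\cN$ be a
maximal set of unimodular functions at pairwise $U$-distance more than $\eta$.
The sets $B+v/\log q$ with $v\in\cN$ are disjoint. Since $B=-B$, each has
Gaussian measure at least $\frac12\exp(-q/\log^2q)$. So
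$|\cN|\le2\exp(q/\log^2q)$.

Let $z$ have independent values, uniform on the unit circle. If $y$ has
distinct entries, then
\[
\phi(y)=\frac{q^m}{m!}\,\E_z\,\langle\phi,z^{\otimes m}\rangle
\prod_i\overline{z(y_i)} .
\]
Write each $z$ as $v+b$ with $v\in\cN$ and $\|b\|_U\le\eta$, and replace the
pairing by its head. This gives a function $\tilde\phi$ with
$|\phi-\tilde\phi|\le\tau[\phi]$, by \eqref{e:tail}.

The heads depend on $\phi$ linearly, and only through the numbers
$\langle\phi(y'_1,\dots,y'_j,\cdot),v^{\otimes(m-j)}\rangle$ with $j<\ell$ and
$v\in\cN$. So $\tilde\phi$ lies in a space, independent of $\phi$, of dimension
$n\le|\cN|\binom{q+\ell}{\ell}=\exp(O(\ell\log\log q))$. Give this space the
$L^1$ norm $\|\cdot\|$ on tuples with distinct entries, and take an Auerbach
basis $\phi_1,\dots,\phi_n$. Then
$|\tilde\phi|\le\|\tilde\phi\|\sum|\phi_i|$. By Markov's inequality,
$\sum|\phi_i|\le qn$ on all but a proportion $1/q$ of the tuples. Finally,
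$\|\tilde\phi\|\le\exp(m^2/q)\|\phi\|_1+\tau[\phi]$, since a proportion at
least $\exp(-m^2/q)$ of all tuples have distinct entries.
\end{proof}

\begin{lem}\label{l:ball}
There is a probability measure $\pi$ on $\{u:\|u\|_2\le1\}$ such that, for
every symmetric $\phi$ on $\F_q^m$,
\[
\|\phi\|_2\le\Lambda\int|\langle\phi,u^{\otimes m}\rangle|\,d\pi(u)+\tau[\phi].
\]
\end{lem}

\begin{proof}
Put $\Psi(u)=\langle\phi,u^{\otimes m}\rangle$. By Wick's formula,
$\E|\Psi(\xi)|^2=m!\,q^{-m}\|\phi\|_2^2$. Write $\xi=v+b$, where $b$ is the
point of $B$ nearest to $\xi$ in $L^2$. Gaussian isoperimetry
\cite[Ch.~1]{LT} gives $\Pr(\|v\|_2>x)\le e^{-qx^2}$, so
$\E\|v\|_2^{2m}\le m!\,q^{-m}$. Let $\rho=\|v\|_2+2/\log q$. By Minkowski's
inequality and the bound $m!\ge(m/e)^m$, we have
$\E\rho^{2m}\le\Lambda\,m!\,q^{-m}$.

Let $\zeta$ be uniform on the unit circle and put
$u=(v+\zeta b/\log q)/\rho$, so that $\|u\|_2\le1$. By Cauchy's estimate, the
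head of $\Psi(v+b)$ is at most $\ell(\log q)^\ell\rho^m\,\E_\zeta|\Psi(u)|$ in
modulus. Also $|\Psi(u)|\le\|\phi\|_2$. Let $\pi$ be the law of $u$ after
weighting by $\rho^{2m}$. Then
\[
\E|\text{head}|^2\le\Lambda\,m!\,q^{-m}\|\phi\|_2\int|\Psi|\,d\pi .
\]
By \eqref{e:tail}, the tail has root mean square at most $\tau[\phi]$. As
$q^m/m!\le e^q$, we get
$\|\phi\|_2\le\big(\Lambda\|\phi\|_2\int|\Psi|\,d\pi\big)^{1/2}+\tau[\phi]$.
The lemma follows from the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Given $f$, list the values $f(x)$ in a random order, and then the values
$f(x)-x$ in an independent random order. This takes $\nu$ to a measure on
$\F_q^q\times\F_q^q$. Let $F$ be its density with respect to the uniform
probability measure. Then $F$ is symmetric in each half of its coordinates, and
$\langle F,z^{\otimes q}\otimes z'^{\otimes q}\rangle=\Phi_\nu(z,z')$. The
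value of $F$ at any pair of orderings of $\F_q$ is $(q^q/q!)^2\nu(\cO)$.

A \emph{block} is a set of $m$ coordinates in one half, with
$\ell\le m\le d/2$. Fixing the other coordinates to be $y$ gives a symmetric
function $F_y$ on the block. We claim that
\begin{equation}\label{e:lc}
\E_y[F_y]\le2\cdot16^q .
\end{equation}
Group the $y$ into classes according to their two multisets of entries. There
are at most $16^q$ classes, and $F_y$ depends only on the class. The indicator
of a class is an average of unimodular multiples of products
$\prod z(y_i)\prod z'(y'_i)$ with $|z|=|z'|=1$. So the probability of the class
times $\langle F_y,b^{\otimes\ell}\otimes v_1\otimes\cdots\rangle$ is an
average of integrals to which Lemma~\ref{l:gvn} applies. Here $I$ is the random
set of $\ell$ points that receive $b$, and $I'$ is the set that receive the
$v_i$. The factors $\ee(P)$ and $\ee(P')$ in $\nu$ do not affect $U$-norms.
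Thus \eqref{e:shift} and Maclaurin's inequality bound this average by $2$,
which proves \eqref{e:lc}.

We next show that $\|F\|_1$ is small. Split each half into $k$ blocks of nearly
equal size, and call the sizes $m_1,\dots,m_{2k}$. For $0\le j\le2k$ let
\[
X_j=\sup_{\|v_i\|_\infty\le1}\E_{y_1,\dots,y_j}\Big|\Big\langle
F(y_1,\dots,y_j,\cdot),\bigotimes_{i>j}v_i^{\otimes m_i}\Big\rangle\Big|,
\]
where $y_i$ ranges over the values of block $i$. Thus $X_{2k}=\|F\|_1$.

To bound $X_0$, substitute $z=\sum_{i\le k}(m_i/q)\zeta_iv_i$ in $\Phi_\nu$,
and similarly for $z'$. Extract the coefficient of $\prod\zeta_i^{m_i}$. The
multinomial factor $q!\prod_{i\le k}(m_i/q)^{m_i}/m_i!$ is at least
$(q+1)^{-k}$. By the maximum principle,
$X_0\le(q+1)^{2k}\sup_{|z|=|z'|=1}|\Phi_\nu|$, which is small.

Now let $j\ge1$ and fix $v_i$ for $i>j$. Let $\phi$ be the resulting function
of block $j$, which depends on $y_1,\dots,y_{j-1}$. Put
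$A(u)=\E_{y_1,\dots,y_{j-1}}|\langle\phi,u^{\otimes m_j}\rangle|$. If
$\|u\|_\infty\le1$, then $A(u)\le X_{j-1}$. If $\|u\|_1\le1$, then $A(u)\le2$,
because $|\nu|\le\mu+\mu_*$ and any $m_j$ values of $f$ are independent and
uniform. Apply the three lines theorem to the family
$\operatorname{sgn}(u)|u|^{2\zeta}$ with $0\le\operatorname{Re}\zeta\le1$. It
shows that $A(u)\le(2X_{j-1})^{1/2}$ whenever $\|u\|_2\le1$. Since
$\|\phi\|_1\le\|\phi\|_2$, Lemma~\ref{l:ball} and \eqref{e:lc} give
\[
X_j\le\Lambda X_{j-1}^{1/2}+\tau .
\]
The $2k$ steps cost a factor $4^{-k}$ in the exponent, so $\|F\|_1$ is small.

Finally, split each half afresh into blocks whose sizes lie between
$q(\log q)^{-1/5}$ and twice that. There are fewer than $q$ blocks. So some
pair of orderings of $\F_q$ gives every block a tuple with the property in
Lemma~\ref{l:point}. Apply that lemma to one block after another, each time
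replacing a fixed tuple by an average. The multiplicative losses have product
$\Lambda$.

Each additive error is $\tau$ times an average of $[F_y]$ in which some
coordinates are fixed, at values that are distinct within each half. A random
ordering of a fixed $n$-set has density $q^n/n!\le e^q$. So by symmetry that
average is at most $e^{2q}\E_y[F_y]$. Hence
$(q^q/q!)^2|\nu(\cO)|\le\Lambda\|F\|_1+\tau$, which is small.
\end{proof}

\subsection{Phases that depend on low coefficients}

Let $d'$ be $d$ or $q-1$, and let $f$ have law $\mu$ or $\mu_*$ respectively.
Call a phase \emph{tame for $d'$} if $Q(f+g)=Q(f)$ for all $f\in C_{d'}$ and
$g\in C_D$. In this subsection we show that all other phases have small mean.

Let $R$ be the ring of Witt vectors over $\F_q$, with Teichm\"uller map
$\omega:\F_q\to R$ and trace $\Tr:R\to\Z_p$. We regard members of $\cP$ as
taking values in $\mathbb Q_p/\Z_p\subset R[1/p]/R$, and we identify $\F_q$
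with $p^{-1}R/R$.

A \emph{type} is a vector $w=(w_1,\dots,w_j)$ with entries in
$\{1,p,\dots,p^{r-1}\}$. Each map $\F_q^j\to\F_q$ that is additive in every
variable is uniquely of the form $\sum_wa_w\prod_i\lambda_i^{w_i}$. Types are
\emph{conjugate} if they differ by a factor that is a power of $p$, modulo
$q-1$.

Put $W=10q/D=k^{O(1)}$. Call $w$ \emph{far} if $w_{i'}\equiv sw_i\bmod q-1$ for
some $i,i'$ and some power $s$ of $p$ with $W<s\le\sqrt q$. For such $s$,
\begin{equation}\label{e:cover}
\text{the numbers $a+sa'$ with $1\le a\le D/4$ and $0\le a'\le D/4$ cover all
residues mod $q-1$.}
\end{equation}
A type that is not far has a conjugate with $\min w_i=1$ and
$W^{-1}\le w_i/w_1\le W$ for all $i$.

\begin{lem}\label{l:wild}
There is $\ell_0$ with $2^{-O(k)}q\le\ell_0\le D$ such that the following
holds. Let $L(f)$ have modulus at most $1$ and depend only on the values of $f$
on a set $S$ of at most $\ell_0$ points. If $\Theta$ is not tame for $d'$, then
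$\E\,\Theta L$ is small. For every phase, $\E\,\Theta L-\E\,\Theta\;\E L$ is
small.
\end{lem}

\begin{proof}
If $\Theta$ is tame, then adding a random member of $C_D$ to $f$ makes its
values on $S$ uniform without changing $\Theta$. So
$\E\,\Theta L=\E\,\Theta\;\E L$. It remains to bound $\E\,\Theta L$ when
$\Theta$ is not tame.

Take the largest $j\le k$ such that $\Delta_{g_1}\cdots\Delta_{g_j}Q$ is not
identically zero on $C_{d'}$ for some $g_1\in C_{jD}$ and
$g_2,\dots,g_j\in C_{d'}$. Put $d_1=(j+1)D$ and $d_i=d'$ for $i\ge2$. By
maximality, for $g_i\in C_{d_i}$ the function
$\Delta_{g_1}\cdots\Delta_{g_j}Q$ has a constant value $M(g_1,\dots,g_j)$ on
$C_{d'}$. It follows that $M$ is additive in each variable, and so takes values
in $\F_p$.

Let $V_i\subseteq C_{d_i}\cap C_{d'-1}$ be subspaces such that all members of
$V_1$ vanish on $S$. Then $j$ uses of Cauchy--Schwarz give
\[
|\E\,\Theta L|^{2^j}\le\E_{g_i\in V_i}\,\ee\big(M(g_1,\dots,g_j)\big).
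\]
We will choose the $V_i$ to make the right side small.

Define $M_w$ by
$M(\lambda_1g_1,\dots,\lambda_jg_j)=\sum_wM_w(g)\prod\lambda_i^{w_i}$.
Evaluating at $f=0$ shows that $M(g)=\sum_xG(x,g_1(x),\dots,g_j(x))$. Here $G$
has additive degree at most $k$ in $x$, and vanishes when any other argument is
$0$. Put
\[
c_w(x)=(q-1)^{-j}\sum_{\lambda\in(\F_q^*)^j}G(x,\lambda)
\prod_i\omega(\lambda_i)^{-w_i}.
\]
By orthogonality of characters, for $n$ in the box $\prod[0,d_i]$ we have
\begin{equation}\label{e:hankel}
M_w(x^{n_1},\dots,x^{n_j})=\sigma_w(w\cdot n),\qquad\text{where}\quad
\sigma_w(u)=\sum_xc_w(x)\,\omega(x)^u .
\end{equation}

\emph{Case 1: $M_w\ne0$ for some far type $w$.} For any far type,
\eqref{e:cover} and \eqref{e:hankel} show that every $\sigma_w(u)$ lies in
$\F_q$. Hence so does every $c_w(x)$, and
$M_w(g)=\sum_xc_w(x)\prod g_i(x)^{w_i}$. Conjugate our type so that
$(w_i,w_{i'})=(1,s)$ with $W<s\le\sqrt q$. The function $c_w$ is nonzero and
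has additive degree at most $k$. So, for suitable $\ell_0$, it is nonzero on a
set $X$ that avoids $S\cup\{0\}$ and has $2^{-O(k)}q\le|X|\le D/2$.

Let $\Pi=\prod_{a\in S}(x-a)$. Take $g_1=\Pi f_1$ and $g_u=f_u$ for $u\ge2$,
where the $f_u$ are uniform in $C_{\lfloor D/2\rfloor}$. Fix all $f_u$ other
than $f_i$ and $f_{i'}$. Then $M$ becomes an $\F_p$-bilinear form, and the mean
of $\ee(M)$ is $p^{-\operatorname{rank}}$. The component of type $(1,s)$ of
this form is $\sum_xc(x)f_i(x)f_{i'}(x)^s$ for some function $c$. For
$x\in X$, the value $c(x)$ is a nonzero multi-additive function of the other
$f_u(x)$. So the values $c(x)$ with $x\in X$ are independent, and each is
nonzero with probability at least $2^{-k}$. By Chernoff's bound, at least
$2^{-k-1}|X|$ of them are nonzero, except with small probability.

Extending scalars to $\F_q$ shows that the rank of the form is at least that of
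the matrix $A$ with entries $\sum_xc(x)x^{a+sa'}$, where $0\le a,a'\le D/2$.
Consider the larger matrix with $1\le a\le q-1$ and $0\le a'\le q-2$. By the
Vandermonde determinant, its rank is the number of $x\ne0$ with $c(x)\ne0$. Cut
it into $O(W^2)$ pieces with sides at most $D/4$. By \eqref{e:cover}, each
piece occurs as a submatrix of $A$. So, except with small probability, $A$ has
rank at least $2^{-O(k)}q$. This settles Case 1.

\emph{Case 2: $M_w=0$ for all far types.} From each conjugacy class with
$M_w\ne0$, choose a representative with $\min w_i=1$ and
$W^{-1}\le w_i/w_1\le W$. Then $M=\sum\Tr M_w$, summed over these
representatives. Let $v_w$ be the least value of $w\cdot n$, over integer
points $n$ of the box, for which $\sigma_w(w\cdot n)\ne0$.

We claim that $v_w\ge2^{-k-1}D$. Choose $i$ with $w_i=1$, and set the other
arguments of $M_w$ equal to $1$. This gives an $\F_q$-linear functional on
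$C_{d_i}$. It kills every $\Delta_{a_0}\cdots\Delta_{a_k}g$, since $G$ has
additive degree at most $k$ in $x$. Now the span of the $\Delta_ax^u$ contains
$\binom uvx^v$ for each $v<u$. Given $v$, take $u=v+p^b$, where $b$ is the
position of the lowest base $p$ digit of $v$ other than $p-1$. Then
$\binom uv\not\equiv0\bmod p$ and $u\le2v+1$. So the differences of $C_N$ span
a space that contains $x^v$ whenever $v+1\le(N+1)/2$. Iterating this $k+1$
times proves the claim.

Thus $\max_w(w\cdot n-v_w)$ is at most $-2^{-k-1}D$ at $n=0$. It is at least
$D$ at $n=(d_1,\dots,d_j)$, because $M$ does not vanish when $g_1$ is confined
to $C_{d_1-D}$. All its slopes are at most $W^2$. So it vanishes at a point of
the diagonal whose distance from the boundary of the box is at least
$2^{-O(k)}q$. Its zero set is the graph of
\[
n_1=\psi(n_2,\dots,n_j)=\min_w\psi_w,\qquad\text{where}\quad
\psi_w=\Big(v_w-\sum_{i\ge2}w_in_i\Big)\Big/w_1 .
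\]

We now isolate one type, in the manner of \cite{MVV}. Take a cube of side
$2^{-O(k)}q$ over which the graph stays at distance at least $2^{-O(k)}q$ from
the boundary. In each variable, $\psi$ is concave and piecewise linear with
$O(\log W)$ slopes. Hence at a random point of the cube, with positive
probability, $\psi$ is linear for a distance $\rho=2^{-O(k)}q$ both ways along
every axis. Let $w$ attain the minimum at such a point. Then $\psi=\psi_w$ on
these segments. Any other $\psi_{w'}$ differs in some slope by at least $1/W$,
so it exceeds $\psi_w$ at the point by at least $\rho/W$. Therefore $w$ is the
unique minimiser throughout a cube of side $2^{-O(k)}q$.

Since $\min w_i=1$, there is an integer point $n^0$ on the graph near the
middle of this cube. For $i\ge2$, let $V_i$ be spanned by the monomials with
exponents $n_i^0+w_1a$, where $0\le a\le2^{-O(k)}q$ and the range is short
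enough to stay in the cube. Let $V_1$ consist of the members of $C_{d_1}$ that
vanish on $S$.

Suppose that $g_i\in V_i$ is nonzero and has degree $n_i$, for each $i\ge2$.
Then $n_1=\psi(n_2,\dots,n_j)$ is an integer in $[\ell_0,d_1]$, for suitable
$\ell_0$. So $V_1$ has members $g_1$ of degree $n_1$ with any given leading
coefficient. Only the leading coefficients $\lambda_i$ of the $g_i$ and only
the type $w$ contribute to $M(g)$, so
$M(g)=\Tr\big(\sigma_w(v_w)\prod\lambda_i^{w_i}\big)$. This is nonzero for some
$\lambda_1$. Hence the mean of $\ee(M)$ is at most $\sum_{i\ge2}1/|V_i|$, which
is small. (If $j=1$, then $n_1=v_w$ and the mean is $0$.)
\end{proof}

\subsection{Tame phases}

It remains to find the phases that are tame for $d$, and to sum their means. As
in Wan's proof of the degree bound \cite{Wan}, we lift power sums to $R$. For
$J\ge1$ and $c\in R$, define
\[
P_{J,c}(y)=\Tr\big(c\,\tilde y^J/(pJ)\big)\bmod\Z_p,
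\]
where $\tilde y$ is any lift of $y$ to $R$. The choice of lift is immaterial.
The function $P_{J,pc}$ is zero if $p\nmid J$, and has the form $P_{J/p,c'}$ if
$p\mid J$. The binomial theorem gives
\begin{equation}\label{e:translate}
\Delta_bP_{J,c}=\text{constant}+\sum_{a=1}^{J-1}
P_{J-a,\;c\binom{J-1}{a}\tilde b^a},
\end{equation}
so $P_{J,c}$ has additive degree at most $J$.

Let $H$ be the least integer with $Hd\ge q-1-D$. Then $h\le H\le k/2$. We write
each $J\ge2$ as $1+st$, with $s$ a power of $p$ (possibly $1$) and $p\nmid t$.
Let $\cJ$ consist of $1$ and all $J$ with $J-s\le H$ and $s\le\sqrt q$. It
contains $1,\dots,H+1$. Let $\cG_0$ be the group generated by
\[
(P_{J,c},0)\ \text{ for }J\le H,\qquad\text{and}\qquad
(P_{J,c},-P_{J,c})\ \text{ for }J\in\cJ .
\]
A member of $\cJ$ either is at most $2H$, or has $t=1$ and gives functions of
additive degree at most $2$. So $\cG_0\subseteq\cG$.

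Every $P\in\cP$ is uniquely of the form $\sum_{n=1}^{q-1}c_n\omega(y)^n$ with
$c_n\in R[1/p]/R$. Group the exponents into \emph{classes}, the orbits of
multiplication by $p$ modulo $q-1$. This splits $P$ into components, each of
which is a $\Z_p$-combination of the dilates $P(\lambda y)$. The integers in
$[1,1+\sqrt q]$ that are prime to $p$ lie in distinct classes. These all have
size $r$, except that the class of $1+\sqrt q$ has size $r/2$. If such an $n$
has a class of size $r$, then the functions of order $p^m$ in that class are
the $P_{np^{m-1},c}$ with $c$ a unit. It follows that
\begin{equation}\label{e:order}
|\cG_0|=q^{H+|\cJ|}\ \text{ if $r$ is odd},\qquad
|\cG_0|=q^{H+|\cJ|-1/2}\ \text{ if $r$ is even}.
\end{equation}

\begin{lem}\label{l:tame}
Every phase that is tame for $d$ lies in $\cG_0$.
\end{lem}

\begin{proof}
The tame phases form a group. Consider replacing $f(x)$ by
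$\lambda f(x/\lambda)$, by $f(x-b)+b$, or by $f(x+b)$. These substitutions show
that the group is closed under dilating $P$ and $P'$ together, and under
translating either one. (We discard constant terms.) So we may assume that the
tame phase $(P,P')$ is nonzero and lies in a single class. Moreover,
$(\Delta_bP,0)$ and $(0,\Delta_bP')$ are tame.

Suppose first that the class contains no integer up to $kW^2$. For a function
of additive degree $j$, its \emph{top form} is the multi-additive map given by
$j$ differences. If the function lies in our class, then so does $\sum w_i$ for
every type $w$ in its top form. Hence all these types are far.

Now consider any phase whose two members have additive degree at most $j$, and
whose sum has a $j$-th difference involving a far type. Such a phase is not
tame. Indeed, $\Delta_{g_1}\cdots\Delta_{g_j}Q$ is the sum over $x$ of that
$j$-th difference at $(g_1(x),\dots,g_j(x))$. By \eqref{e:cover}, it is nonzero
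for suitable multiples $g_i$ of monomials in $C_D$.

If $P$ had additive degree at least $3$, then the top form of some $\Delta_bP$
would still involve a far type, which is impossible. The same holds for $P'$.
So both have additive degree at most $2$, and then $P+P'=0$. The class is that
of some $1+s$ with $s\le\sqrt q$. Also $pP=0$, since $pP$ is additive and lies
in this class. Hence $(P,P')=(P_{1+s,c},-P_{1+s,c})\in\cG_0$.

Suppose instead that the class contains an integer up to $kW^2$. Then
$(P,P')=(P_{J,c},P_{J,c'})$, where $J\le2^{O(k)}$ and one of $c,c'$ is a unit.
If $J\le H$ we are done, so let $J>H$. We claim that
\begin{equation}\label{e:test}
\text{if $H<J\le2^{O(k)}$ and $(P_{J,c},P_{J,c'})$ is tame, then $p\mid c+c'$.}
\end{equation}
Put $n=\min\big(d,\lfloor(q-2)/(J-1)\rfloor\big)$ and $v=q-1-(J-1)n$. Then
$1\le v\le D$ and $v<n$. Take $f=x^n$ and $g=\lambda x^v$. Over $R$, both
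$(f+g)^J-f^J$ and $(f+g-x)^J-(f-x)^J$ have leading term
$J\tilde\lambda x^{q-1}$ and no constant term. So
$Q(f+g)-Q(f)=(q-1)\Tr\big((c+c')\tilde\lambda/p\big)$, which proves
\eqref{e:test}.

In particular, $c$ is a unit. Write $J=1+st$ and suppose that $J-s>H$, so that
$t\ge2$. The coefficient $\binom{J-1}{a}$ is divisible by $p$ for $0<a<s$, and
is a unit for $a=s$. Also $(J-1)/p<J-s$. So \eqref{e:translate} shows that
$\Delta_1P$ has a component $P_{J-s,c''}$ with $c''$ a unit. This contradicts
\eqref{e:test}. Hence $J\in\cJ$. Finally, $P+P'=P_{J,c+c'}$ is zero unless
$p\mid J$, in which case $J=H+1$ and $J/p\le H$. Thus $(P,P')\in\cG_0$.
\end{proof}

\begin{lem}\label{l:series}
If $d$ is forbidden, then $N(q,d)=0$. Otherwise
$\sum_{\Theta\in\cG_0}\int\Theta\,d\mu=\gamma\,q^{2h+1+\kappa}$.
\end{lem}

\begin{proof}
The sum is $|\cG_0|$ times the probability that $\Theta(f)=1$ for all
$\Theta\in\cG_0$. Every orthomorphism has this property. Write
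$f=\sum_{i\le d}a_ix^i$ with $a_d\ne0$, and put
\[
T(m,b)=\sum_xx^bf(x)^m,\qquad u(m,b)=md+b-(q-1).
\]
Suppose that $p\nmid m$ and $u=u(m,b)<d$. Then $T(m,b)$ is $0$ if $u<0$, and is
$-a_d^m$ if $u=0$. If $u>0$, it is $-ma_d^{m-1}a_{d-u}$ plus a function of the
$a_i$ with $i>d-u$. We say that $T(m,b)$ has \emph{depth} $u$. Note that
$u(H,b)<d-D+b$, and that $u(m,b)<0$ when $m<H$ and $b\le D$.

The phases $(P_{J,c},0)$ give a condition $A_J$, for each $J\le H$. It says
that the coefficient of $x^{q-1}$ in $\tilde f^J/J$ vanishes mod $p$. This
coefficient lies in $R$, being $1/(q-1)$ times the coefficient of $x^{q-2}$ in
$\tilde f^{J-1}\tilde f'$. It behaves as above, with depth $u(J,0)$, whether or
not $p\mid J$.

The phases $(P_{J,c},-P_{J,c})$ give a condition $B_J$, for each $J\in\cJ$. We
assign $B_1$ a negative depth, as it always holds. For $J=1+st$, we expand
$\tilde f^J-(\tilde f-x)^J$ if $s=1$. If $s>1$, we use
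\[
f^J-(f-x)^J=f\big(f^{st}-(f^s-x^s)^t\big)+\big(x^{q/s}(f-x)^t\big)^s,
\]
which holds as an identity of functions. Polynomials of degree less than $q-1$
sum to zero, and $s(t-1)d\le(H-1)d<q-1-D$. So $B_J$ reads
\[
T(t,1)=0\quad\text{if }s=1,\qquad\qquad
t\,T(J-s,s)+T(t,q/s)^s=0\quad\text{if }s>1 .
\]
Its depth is the largest depth of its terms, all of which are less than $d$.
There are three cases with $s>1$.
\begin{itemize}
\item[(a)] If $s\ge3$ and $t\ge2$, then $H\ge4$, so $3d<q-1-D$. Hence
$td+q/s\le d+((H-1)d+q)/3<q-1$, and the second term vanishes.
\item[(b)] If $s=2$, or if $t=1$ and $s<\sqrt q$, then the second term is
strictly deeper than the first. For $s=2$ this holds because
$2u(t,q/2)=u(J-2,2)+d-1$ and $u(J-2,2)<d-1$.
\item[(c)] If $s=\sqrt q$, then $t=1$ and the condition is
$a_{q-1-s}+a_{q-1-s}^s=0$.
\end{itemize}

Outside case (c), a condition of depth $0$ cannot be satisfied. We get such a
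condition from $A_H$ when $d\mid q-1$. We get one from $s\le2$ when
$d\mid q-2$, since $q-2$ is prime to $p$ or twice an odd number. The other
conditions of depth $0$ come from (b) with $t=1$ and from (a), and they give
(ii) and (iii) respectively. So a condition of this kind exists exactly when
$d$ is forbidden. From now on suppose that $d$ is not forbidden.

We next compare the positive depths. Outside case (b) they have the form
$u(H,b)$ with $b\le\sqrt q$, and each $b$ arises at most once. Those from (b)
are distinct from each other. Indeed, $0<u(t,q/2)<d$ determines $t$, while
$u(1,q/s)>0$ with $s\ge3$ forces $H\le2$ and hence $t=1$ for $s=2$.

Suppose then that $u(H,b)=u(t,q/s)=u>0$, so that $(H-t)d+b=q/s$. If $s\ge3$,
then $t=1$, $d>2q/3-1$ and $q/s>\sqrt q$, and the equation is impossible. If
$s=2$, then $(2t-H)d=u+b-1\in[0,d)$. This forces $u=1$, $b=0$ and $2td=q$, so
$d=q/2$. In that case the two conditions are $A_2$ and $B_3$, and both say that
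$a_{d-1}=0$.

Now reveal $a_d,a_{d-1},\dots$ in turn. A condition of depth $u>0$ determines
$a_{d-u}$, so it holds with conditional probability $1/q$. The exceptions are
the repeated condition when $d=q/2$, and case (c). Condition (c) holds with
probability $q^{-1/2}$ if its depth is positive, and $1/(\sqrt q+1)$ if its
depth is $0$. By \eqref{e:order}, the sum is therefore $\gamma q^n$, where $n$
is the number of conditions of negative depth, with (c) counted as $1/2$. Since
$hd\le q-3$, these conditions are $A_1,\dots,A_h$ and $B_1,\dots,B_{h+1}$,
together with the $B_{1+st}$ counted by $\kappa$.
\end{proof}

\section{Proof of the main results}\label{s:main}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{t:count}]
Put $Z=\sum_{\Theta\in\cG}\int\Theta\,d\mu$ and
$Z_*=\sum_{\Theta\in\cG}\int\Theta\,d\mu_*$. Since $|\cG|\le\Lambda$,
Lemmas~\ref{l:wild}, \ref{l:tame} and \ref{l:series} show that
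$Z-\gamma q^{2h+1+\kappa}$ is small.

If a phase is tame for $q-1$, then $y\mapsto P(y)+P'(y-x)$ has additive degree
at most $1$ for each $x$. Its mean under $\mu_*$ is then $0$ unless all these
maps are constant. That happens exactly when $P=-P'$ is additive, which gives
$q$ phases with $\Theta=1$. So $Z_*-q$ is small.

Consider the admissible measure
\[
\nu=|\cG|^{-2}\sum_{\Theta\in\cG}\Theta\,(Z_*\mu-Z\mu_*).
\]
Any $L$ as in Lemma~\ref{l:wild} has the same mean under $\mu$ and $\mu_*$.
Since $\cG$ is a group, that lemma gives $\delta\ge2^{-O(k)}$ such that
\begin{equation}\label{e:kill}
\Big|\int\Theta L\,d\nu\Big|\le e^{-\delta q}
\quad\text{for every phase $\Theta$ and every such $L$.}
\end{equation}
Choose an integer $m$ with $2^{-O(k)}q\le m\le\ell_0$ and
$(2eq/m)^m\le e^{\delta q/2}$. Then choose $\delta'\ge2^{-O(k)}$ such that the
bound in Lemma~\ref{l:near}, applied with $\delta'$, is at most $m/(20q)$.

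Let $|z|=|z'|=1$. We show that $\Phi_\nu(z,z')$ is small. Suppose first that
$\|z\|_U$ or $\|z'\|_U$ is at most $1-\delta'$. Use Lemma~\ref{l:gvn} with a
random set $I$ of size $\lfloor d/2\rfloor$. Then \eqref{e:shift} and
Maclaurin's inequality give $|\Phi_\nu|\le2(1-\delta')^{\lfloor d/2\rfloor}$,
which is small.

Otherwise, Lemma~\ref{l:near} supplies a phase $\Theta$ and a unimodular
constant $\alpha$ such that
\[
\prod_xz(f(x))z'(f(x)-x)=\alpha\,\Theta(f)\prod_x\big(1+\beta_x(f(x))\big),
\]
where $|1+\beta_x|=1$ and $\|\beta_x\|_1\le m/(10q)$. Order $\F_q$ and use the
identity
\[
\prod_x(1+\beta_x)=\sum_{|S|<m}\prod_{x\in S}\beta_x
+\sum_{|S|=m}\prod_{x\in S}\beta_x\prod_{x>\max S}(1+\beta_x).
\]
By \eqref{e:kill}, the first sum contributes at most $e^{-\delta q/2}$ to
$\Phi_\nu$. As $|\nu|\le\mu+\mu_*$, the second contributes at most
$2\binom qm(m/(10q))^m\le2(e/10)^m$. Both are small.

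Theorem~\ref{t:transfer} now shows that $(q^q/q!)^2\nu(\cO)$ is small. Since
every phase equals $1$ on $\cO$, we have
$|\cG|\,\nu(\cO)=Z_*\mu(\cO)-Z\mu_*(\cO)$. Also $\mu_*(\cO)\ge(q!/q^q)^2$, by
\eqref{e:total}. It follows that
$\mu(\cO)/\mu_*(\cO)-\gamma q^{2h+\kappa}$ is small. Finally,
\[
\mu(\cO)=\frac{N(q,d)}{(q-1)q^d},\qquad\mu_*(\cO)=\frac{N(q)}{q^q},\qquad
\gamma q^{2h+\kappa}\ge1 .
\]
As $k\le5q/d$, every small quantity is at most $\exp(-qK^{-q/d})$ once $K$ is
large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Forbidden degrees do not occur, by Lemma~\ref{l:series}. All other degrees in
the range occur, because the relative error in the proof of
Theorem~\ref{t:count} is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conj}]
For large $q$, the degree $d=q-3$ is not forbidden, and it has $h=1$,
$\kappa=0$ and $\gamma=1$. Apply Theorem~\ref{t:count}.
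\end{proof}

\section{Concluding remarks}\label{s:end}

We have determined the degrees of orthomorphisms, and how often each occurs,
down to $Kq/\log\log q$. We have not made $K$ explicit, so
Theorem~\ref{t:exist} does not replace Theorem~\ref{t:AW} for small fields.

The range is probably not the best possible. By \eqref{e:total}, the predicted
value of $N(q,d)$ is $q^de^{-2q+o(q)}$ when $d$ has order $q/\log q$. This
tends to zero for $d\le(2-\eps)q/\log q$, and to infinity for
$d\ge(2+\eps)q/\log q$. We expect the formula to persist down to that
threshold.

\begin{conj}
Fix $\eps>0$. The formula in Theorem~\ref{t:count} holds, with relative error
$o(1)$, for all $d$ with $(2+\eps)q/\log q\le d\le q-3$ that are not forbidden.
\end{conj}

Our method cannot prove this. It needs a random function to have a $U^k$ norm
that tends to zero, with $k$ of order $q/d$. That norm is about $q^{-1/2^k}$,
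which confines $k$ to $O(\log\log q)$.

\end{document}
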